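\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\RP}{\mathbf{R}P}
\newcommand{\Sign}{\operatorname{Sign}}

\title{A cobordism and B\'erard-Bergery's problem on closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tang and Zhang proved that if a Milnor sphere is diffeomorphic to $S^7$, then its fiberwise antipodal involution is equivalent to the standard one. This gives every Eells-Kuiper quaternionic projective plane a metric whose geodesics through some point are all simply closed and equally long. We give a short topological proof, in which the $\eta$-invariants and fixed point formulas are replaced by one cobordism: a projective bundle over a $5$-ball with holes.
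\end{abstract}

\maketitle

\section{Introduction}

The Eells-Kuiper invariant of a $7$-manifold is defined by means of a spin coboundary. When no coboundary is at hand, one usually turns to the $\eta$-invariant of Atiyah-Patodi-Singer \cite{APS}. This is how Tang and Zhang \cite{TZ} solved a problem of B\'erard-Bergery on closed geodesics. In this note we construct the missing coboundary and obtain a simpler proof of their theorem.

Recall that a Riemannian metric on a closed manifold is an \emph{$SC^p$ structure} if the geodesics starting at the point $p$ are all simply closed and have a common length (cf. \cite{Be}). The compact rank one symmetric spaces are the basic examples. B\'erard-Bergery \cite{BB} found such a structure on an exotic $10$-sphere, and asked whether an exotic Eells-Kuiper quaternionic projective plane can have one; see also \cite[0.15]{Be}.

These planes are built from Milnor's bundles \cite{Mi1}. Let $\mathbf H$ denote the quaternions. For $h\in\Z$, let $\xi_h$ be the oriented $4$-plane bundle over $S^4$ whose clutching map sends $u\in S^3$ to the rotation $v\mapsto u^hvu^{1-h}$ of $\mathbf H$. Write $N_h$ for its disk bundle and $M_h$ for its sphere bundle. Thus $M_h$ consists of two copies of $\mathbf H\times S^3$, glued over $u\neq0$ by
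\begin{equation}\label{glue}
(u',v')=\left(\frac{u}{|u|^2},\ \frac{u^hvu^{1-h}}{|u|}\right).
\end{equation}
The involution $\tau_h(u,v)=(u,-v)$ of $M_h$ is free, and we put $Q_h=M_h/\tau_h$. For $h=0,1$ the sphere bundle is a Hopf fibration and $Q_h=\RP^7$.

Each $M_h$ is a homotopy sphere. By Eells and Kuiper \cite{EK2}, it is diffeomorphic to $S^7$ exactly when
\begin{equation}\label{cond}
h(h-1)\equiv 0 \pmod{56}.
\end{equation}
In that case, a diffeomorphism $\sigma:M_h\to S^7$ defines the \emph{Eells-Kuiper quaternionic projective plane} $X_{h,\sigma}=N_h\cup_\sigma D^8$ \cite{EK1}. The theorem to be proved is the following.

\begin{thm}[Tang-Zhang \cite{TZ}]\label{main}
If $h$ satisfies \eqref{cond}, then $Q_h$ is diffeomorphic to $\RP^7$. Equivalently, some diffeomorphism $M_h\to S^7$ carries $\tau_h$ to the antipodal map.
\end{thm}

B\'erard-Bergery \cite[Theorem 1]{BB} showed that $X_{h,\sigma}$ has an $SC^p$ structure whenever $\sigma$ carries $\tau_h$ to the antipodal map. Kramer and Stolz \cite{KS} showed that, for fixed $h$, all the $X_{h,\sigma}$ are diffeomorphic. So, as in \cite{TZ}, one obtains the answer to his question.

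\begin{cor}
There is an $SC^p$ structure on each Eells-Kuiper quaternionic projective plane.
\end{cor}

The proof in \cite{TZ} has two parts. Mayer's classification of involutions \cite{Ma} leaves two candidates for $Q_h$. They are then told apart by the Eells-Kuiper invariant, which is computed from its expression by $\eta$-invariants, the ordinary and equivariant index theorems for the Dirac and signature operators on $N_h$, and the fixed point contributions of both operators. Wermelinger \cite{We} later classified all the $Q_h$, using the same analytic computation and a count of normal invariants.

Our starting point is the relation
\begin{equation}\label{rel}
[\xi_h]=h\,[\xi_1]+(1-h)\,[\xi_0]\qquad\text{in }\pi_4(BSO(4))=\pi_3(SO(4)),
\end{equation}
which holds because the sum in $\pi_3(SO(4))$ is given by the pointwise product of maps. It yields a spin cobordism from $Q_h$ to copies of the standard $\RP^7$, whose characteristic numbers can be read off from Milnor's. No operator or equivariant theory is needed. Mayer's classification is not needed either: we use only the classical fact that there are at most four homotopy $\RP^6$'s.

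\begin{rem}
The formula in Theorem \ref{formula} below is that of \cite[(3.11)]{TZ}, and the case $h=1$ is due to Milnor \cite{Mi2}. The invariant $6$-spheres in Lemma \ref{desusp} are those of Hirsch and Milnor \cite{HM}. Lemma \ref{four} belongs to the work of Wall \cite{Wa} and L\'opez de Medrano \cite{LM}, and a similar count appears in \cite{We}. Turning a relation in a homotopy group into a cobordism is a standard device. What we add is its use to prove the formula, and the observation that the formula and the count together suffice.
\end{rem}

Section 2 deduces Theorem \ref{main} from the formula for the Eells-Kuiper invariant of $Q_h$. Section 3 constructs the cobordism and proves the formula.

\section{Theorem \ref{main} and a formula for the $\mu$ invariant}

Let $W$ be a compact oriented $8$-manifold whose boundary components are rational homology spheres. Then $H^4(W,\partial W;\Q)\cong H^4(W;\Q)$, so the Pontrjagin number $p_1^2(W)$ is defined. Put
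\[
q(W)=\frac{p_1^2(W)-4\Sign(W)}{896}.
\]
By the Mayer-Vietoris sequence, $p_1^2$ and $\Sign$ are additive when such manifolds are glued along boundary components. If $W$ is closed, the signature theorem shows that $q(W)$ is the $\widehat A$-genus, which is an integer when $W$ is spin.

Hence, if a rational homology $7$-sphere $M$ with a given orientation and spin structure is the spin boundary of $W$, then
\[
\mu(M)=q(W)\in\Q/\Z
\]
does not depend on $W$. This is the invariant of Eells and Kuiper \cite{EK2}. It is additive under connected sum and changes sign with the orientation. It maps the group $\Theta_7$ of homotopy $7$-spheres isomorphically onto $\frac1{28}\Z/\Z$.

By \cite{Mi1}, we may orient $S^4$ so that every $\xi_h$ has Euler number $1$, and $\xi_h$ has Pontrjagin number $\pm2(2h-1)$. Total spaces of bundles are oriented by the base followed by the fiber. Then
\begin{equation}\label{milnor}
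\Sign(N_h)=1,\qquad p_1^2(N_h)=4(2h-1)^2 .
\end{equation}

\begin{thm}\label{formula}
For every integer $h$, the oriented manifold $Q_h$ has exactly two spin structures, and the corresponding values of $\mu$ are
\begin{equation}\label{mu}
\frac{h(h-1)}{112}\pm\frac{2h-1}{32}\pmod{\Z}.
\end{equation}
\end{thm}

We postpone the proof to Section 3. To apply the formula, we need two classical facts.

\begin{lem}\label{desusp}
There are closed smooth manifolds $P_h$ homotopy equivalent to $\RP^6$ with the following property. If $P_h$ and $P_k$ are diffeomorphic, then $Q_h$ is diffeomorphic to $Q_k\#\Sigma$ for some $\Sigma\in\Theta_7$, possibly reversing the orientation.
\end{lem}

\begin{proof}
Milnor's function \cite{Mi1}
\[
f=\frac{\operatorname{Re}v}{\sqrt{1+|u|^2}}=\frac{\operatorname{Re}(u'v'^{-1})}{\sqrt{1+|u'|^2}}
\]
on $M_h$ has just two critical points $(u,v)=(0,\pm1)$, both nondegenerate. Since $f\circ\tau_h=-f$, the level $S_h=f^{-1}(0)$ is an invariant $6$-sphere. Put $P_h=S_h/\tau_h$. Like every quotient of $S^6$ by a free involution, it is homotopy equivalent to $\RP^6$ \cite[Lemma 3]{HM}.

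The disk $\{f\ge\frac12\}$ embeds in $Q_h$. The gradient flow of $f$ for an invariant metric identifies the complement of its interior with
\[
\bigl(S_h\times[-\tfrac12,\tfrac12]\bigr)\big/\,(x,t)\sim(\tau_hx,-t).
\]
As $S_h$ is the universal cover of $P_h$, this manifold is determined by $P_h$. Two ways of attaching a disk to it differ by connected sum with a homotopy sphere.
\end{proof}

\begin{lem}[cf. \cite{LM,Wa}]\label{four}
Up to diffeomorphism, at most four closed smooth manifolds are homotopy equivalent to $\RP^6$.
\end{lem}

\begin{proof}
The Whitehead group of $\Z_2$ vanishes. By \cite[Theorem 13A.1]{Wa}, $L_7(\Z_2^-)=0$ and $L_6(1)\cong L_6(\Z_2^-)\cong\Z_2$. So the surgery exact sequence embeds the smooth structure set of $\RP^6$ in the zero set of the surgery obstruction
\[
\theta:[\RP^6,G/O]\longrightarrow\Z_2.
\]
The nonzero homotopy groups of $G/O$ in degrees at most $6$ are $\pi_2=\Z_2$, $\pi_4=\Z$ and $\pi_6=\Z_2$. Each group $H^i(\RP^6;\pi_i)$, $i=2,4,6$, has order two, so $[\RP^6,G/O]$ has at most eight elements. Connected sum with $S^3\times S^3$, framed with Arf invariant one, permutes these elements and changes $\theta$. Thus $\theta$ vanishes on at most four of them.
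\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two values \eqref{mu} differ by $(2h-1)/16$. Up to sign, this difference is unaffected by a change of orientation or by connected sum with a homotopy sphere. By Lemma \ref{desusp},
\begin{equation}\label{sixteen}
P_h\cong P_k\quad\Longrightarrow\quad 2h-1\equiv\pm(2k-1)\pmod{16}.
\end{equation}
So $P_1,P_2,P_3,P_4$ are pairwise non-diffeomorphic. By Lemma \ref{four}, every $P_h$ is diffeomorphic to one of them.

Now assume \eqref{cond}. Then $h\equiv0$ or $1\pmod 8$, so $2h-1\equiv\pm1\pmod{16}$, and \eqref{sixteen} forces $P_h\cong P_1$. Therefore
\[
Q_h\cong\RP^7\#\Sigma\qquad\text{for some }\Sigma\in\Theta_7 .
\]
We orient the right side so that this diffeomorphism preserves orientation. By \eqref{mu} with $h=1$, the values of $\mu$ on $\RP^7$ are $\pm\frac1{32}$ for either orientation. So the values on $Q_h$ are $\mu(\Sigma)\pm\frac1{32}$.

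Both \eqref{cond} and the pair \eqref{mu} are unchanged when $h$ is replaced by $1-h$, so in evaluating \eqref{mu} we may suppose that $8$ divides $h$. Then $h(h-8)$ is divisible by $16$, and also by $7$, being congruent to $h(h-1)$ modulo $7$. Hence one of the values \eqref{mu} is
\[
\frac{h(h-1)}{112}-\frac{2h-1}{32}=\frac1{32}+\frac{h(h-8)}{112}\equiv\frac1{32}\pmod{\Z}.
\]
It follows that $\mu(\Sigma)$ is $0$ or $\frac1{16}$. Since $28\mu(\Sigma)=0$, it is $0$. Thus $\Sigma\cong S^7$ and $Q_h\cong\RP^7$. Lifting to the universal covers gives the equivariant diffeomorphism $M_h\to S^7$.
\end{proof}

\begin{rem}
If one grants, as in \cite{TZ}, Mayer's alternative that $Q_h$ is $\RP^7$ or $\RP^7\#14M_2$, then the two lemmas can be omitted. The last paragraph of the proof is all that is needed.
\end{rem}

\section{A cobordism proof of Theorem \ref{formula}}

We first label the spin structures. Let $\zeta$ be an oriented Euclidean $4$-plane bundle over a $3$-connected oriented manifold $B$. Denote its disk, sphere and projective bundles by $D(\zeta)$, $S(\zeta)$ and $P(\zeta)=S(\zeta)/\{\pm1\}$. An oriented orthonormal frame of $\zeta$ at $b\in B$ identifies the fiber $F$ of $P(\zeta)$ over $b$ with the group $S^3/\{\pm1\}=SO(3)$.

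Restriction to $F$ is an isomorphism on $H^1(\,\cdot\,;\Z_2)$ and $H^2(\,\cdot\,;\Z_2)$, and the tangent bundle of $P(\zeta)$ is trivial along $F$. So $P(\zeta)$ has exactly two spin structures, distinguished by their restrictions to $F$. An oriented basis of $T_bB$, followed by the left invariant or the right invariant framing of $SO(3)$, determines one of them. Call these $s_+$ and $s_-$ respectively. They are distinct, because the two framings differ by the adjoint map $SO(3)\to SO(3)$, which is nontrivial on $\pi_1$. The labels do not depend on the choices, since the space of choices is connected.

Taking $\zeta=\xi_h$, we write $\mu_\pm(h)=\mu(Q_h,s_\pm)$. Spin coboundaries for all these manifolds will appear in the course of the proof.

\medskip
\noindent\emph{Step 1: the two Hopf bundles.}
The manifold $\RP^7$ bounds the disk bundle $V$ of the square of the hyperplane bundle over $\mathbf CP^3$. If $y$ is the hyperplane class, then
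\[
c_1(V)=4y+2y=6y,\qquad p_1(V)=4y^2+(2y)^2=8y^2 .
\]
In particular $V$ is spin. The Thom class $U$ maps to $2y$, so the generator $y^2$ of $H^4(V;\Q)$ lifts to $\frac12yU$ and has self-intersection $\frac12$. Thus $\Sign(V)=1$, $p_1^2(V)=32$, and $q(V)=\frac{28}{896}=\frac1{32}$.

A reflection reverses the orientation of $\RP^7$. So, for either orientation, both $V$ and $-V$ are spin coboundaries. As $\frac1{32}\neq-\frac1{32}$ in $\Q/\Z$, they induce different spin structures. Hence
\begin{equation}\label{one}
\{\mu_+(1),\mu_-(1)\}=\{\tfrac1{32},-\tfrac1{32}\}.
\end{equation}

By \eqref{glue}, the map $(u,v)\mapsto(\bar u,\bar v)$, applied in both charts, defines a diffeomorphism $Q_0\to Q_1$. It reverses the orientations of the base and of the fiber, and so preserves that of the total space. On the fiber over $u=0$ it is the inversion of $SO(3)$, which takes the left invariant framing to the negative of the right invariant one, and vice versa. It also negates three basis vectors of the base. These six sign changes form a constant rotation, which does not affect a spin structure. So the map takes $s_\pm$ to $s_\mp$, and
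\begin{equation}\label{zero}
\mu_\pm(0)=\mu_\mp(1)=-\mu_\pm(1).
\end{equation}

\medskip
\noindent\emph{Step 2: the cobordism.}
Put $j=1-h$. For an integer $a$, let $aX$ mean $|a|$ disjoint copies of $X$, with the orientation reversed if $a<0$.

Let $B$ be a closed $5$-ball from whose interior $|h|+|j|$ small open balls with disjoint closures have been removed. It is homotopy equivalent to the wedge of the inner boundary spheres. Orienting each sphere as the boundary of its ball, the outer sphere is the sum of the inner ones in $\pi_4(B)$. Choose a map $B\to BSO(4)$ representing $\operatorname{sgn}(h)[\xi_1]$ on $|h|$ of the inner spheres and $\operatorname{sgn}(j)[\xi_0]$ on the others. By \eqref{rel}, it represents $[\xi_h]$ on the outer sphere. Reversing the orientation of $S^4$ negates a class in $\pi_4$, so the resulting bundle $\zeta$ over $B$ satisfies
\[
\partial(B,\zeta)=(S^4,\xi_h)-h\,(S^4,\xi_1)-j\,(S^4,\xi_0).
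\]
The spin structures $s_\pm$ are defined by the same framings of the fiber over $B$ and over $\partial B$. Therefore, as spin manifolds,
\begin{equation}\label{bord}
\partial\bigl(P(\zeta),s_\pm\bigr)=(Q_h,s_\pm)-h\,(Q_1,s_\pm)-j\,(Q_0,s_\pm).
\end{equation}

\medskip
\noindent\emph{Step 3: its characteristic numbers.}
After rounding corners, the boundary of the $9$-manifold $D(\zeta)$ is the union of $N_h-hN_1-jN_0$ and $-S(\zeta)$, glued along homotopy spheres. The signature and the Pontrjagin numbers of a boundary vanish. So additivity and \eqref{milnor} give
\[
\Sign(S(\zeta))=1-h-j=0,\qquad
p_1^2(S(\zeta))=4(2h-1)^2-4h-4j=16h(h-1).
\]

The double covering $S(\zeta)\to P(\zeta)$ is a rational cohomology isomorphism on each fiber, hence on the total spaces and on their boundaries. Under this isomorphism the classes $p_1$ correspond, and the intersection form of $S(\zeta)$ is twice that of $P(\zeta)$. Thus $\Sign(P(\zeta))=0$ and $p_1^2(P(\zeta))=8h(h-1)$, so that
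\begin{equation}\label{qP}
q(P(\zeta))=\frac{h(h-1)}{112}.
\end{equation}

Finally, cap off the copies of $Q_1$ and $Q_0$ in \eqref{bord} with the copies of $\pm V$ provided by Step 1. The result is a spin coboundary of $(Q_h,s_\pm)$. By additivity, \eqref{qP} and \eqref{zero},
\[
\mu_\pm(h)=\frac{h(h-1)}{112}+h\,\mu_\pm(1)+(1-h)\,\mu_\pm(0)
=\frac{h(h-1)}{112}+(2h-1)\,\mu_\pm(1).
\]
In view of \eqref{one}, these are the two values \eqref{mu}. This proves Theorem \ref{formula}, and with it Theorem \ref{main} and its corollary. \qed

\begin{thebibliography}{APS}

\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I, \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43--69.

\bibitem[BB]{BB} L. B\'erard-Bergery, Quelques exemples de vari\'et\'es riemanniennes o\`u toutes les g\'eod\'esiques issues d'un point sont ferm\'ees et de m\^eme longueur, suivis de quelques r\'esultats sur leur topologie, \emph{Ann. Inst. Fourier} 27 (1977), 231--249.

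\bibitem[Be]{Be} A. L. Besse, \emph{Manifolds all of whose Geodesics are Closed}, Springer, 1978.

\bibitem[EK1]{EK1} J. Eells and N. H. Kuiper, Manifolds which are like projective planes, \emph{Publ. Math. IH\'ES} 14 (1962), 5--46.

\bibitem[EK2]{EK2} J. Eells and N. H. Kuiper, An invariant for certain smooth manifolds, \emph{Ann. Mat. Pura Appl.} 60 (1962), 93--110.

\bibitem[HM]{HM} M. W. Hirsch and J. Milnor, Some curious involutions of spheres, \emph{Bull. Amer. Math. Soc.} 70 (1964), 372--377.

\bibitem[KS]{KS} L. Kramer and S. Stolz, A diffeomorphism classification of manifolds which are like projective planes, \emph{J. Differential Geom.} 77 (2007), 177--188.

\bibitem[LM]{LM} S. L\'opez de Medrano, \emph{Involutions on Manifolds}, Springer, 1971.

\bibitem[Ma]{Ma} K. H. Mayer, Fixpunktfreie Involutionen von 7-Sph\"aren, \emph{Math. Ann.} 185 (1970), 250--258.

\bibitem[Mi1]{Mi1} J. Milnor, On manifolds homeomorphic to the 7-sphere, \emph{Ann. of Math.} 64 (1956), 399--405.

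\bibitem[Mi2]{Mi2} J. Milnor, Remarks concerning spin manifolds, in \emph{Differential and Combinatorial Topology}, Princeton Univ. Press, 1965, 55--62.

\bibitem[TZ]{TZ} Z. Tang and W. Zhang, $\eta$-invariant and a problem of B\'erard-Bergery on the existence of closed geodesics, \emph{Adv. Math.} 254 (2014), 41--48; arXiv:1302.2792.

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem[We]{We} J. Wermelinger, Moduli space of non-negative sectional or positive Ricci curvature metrics on sphere bundles over spheres and their quotients, arXiv:2006.13690.

\end{thebibliography}

\end{document}
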